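\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\HH}{\mathcal H}

\begin{document}
\title[Payoff-Robustness beyond the Index]{Payoff-Robustness beyond the Index: a universality theorem for mixed equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an isolated completely mixed equilibrium of a finite game can have index zero and be payoff-robust, which answers a question of Pahl. We then determine everything the index $q$ says about the least number $m$ of equilibria that survive a small generic payoff perturbation: every pair with $m\ge|q|$ and $m\equiv q\pmod 2$ occurs in a three-player game. The main result is a universality theorem that encodes the solvability of a parametrized polynomial system, for all values of its parameters, in the payoff-robustness of one equilibrium. It implies that deciding payoff-robustness is complete for the universal-existential theory of the reals, even for isolated completely mixed equilibria of index zero.
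\end{abstract}
\maketitle

\section{Introduction}

An equilibrium is payoff-robust, or essential in the terminology of Wu and Jiang (1962), if all nearby games have an equilibrium near it. The standard way to establish this property is to show that the index is non-zero (Ritzberger, 1994). For fixed points of continuous maps, that condition is also necessary (O'Neill, 1953). Payoffs, however, provide only a finite-dimensional family of perturbations, and it is a basic problem of refinement theory to understand how much is lost by this restriction.

Necessity can be recovered by adding duplicate strategies before perturbing (Govindan and Wilson, 2005; Pahl and Pimienta, 2024; Govindan, Laraki and Pahl, 2025). Without duplicates it fails for components of equilibria, by an example of Hauk and Hurkens (2002). Their component is neither a singleton nor completely mixed. Isolated completely mixed equilibria, which are simply isolated roots of a polynomial system, were studied by Pahl (2026). He proved that they can have any index, and that payoff-robustness is equivalent to non-zero index if the Jacobian of the system has corank at most one. He asked whether a payoff-robust completely mixed equilibrium can have index zero. He also pointed to the obstacle. Datta's (2003) universality theorem encodes any polynomial system in a game, but the game has many more payoffs than the system has coefficients, and the additional perturbations are not under control.

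We answer the question and remove the obstacle. Our main result (Theorem \ref{universal}) starts from a system $f(t,w)=0$ with a parameter $t$ in a simplex, and produces a three-player game with an isolated completely mixed equilibrium of index zero. If the system has no solution for some $t$, the equilibrium is not payoff-robust. If for every $t$ it has a solution of non-zero degree in a given cube, the equilibrium is payoff-robust. All payoff perturbations are allowed, yet to leading order the only ones that can destroy the equilibrium are those that select a value of $t$.

The construction has two consequences. First, let $m$ be the least number of equilibria near a given one in arbitrarily close regular games, and let $q$ be the index. Additivity of the index gives $m\ge|q|$ and $m\equiv q\pmod 2$. Theorem \ref{pairs} shows that there is no other restriction. By comparison, corank at most one allows only $(q,m)=(0,0)$ and $(\pm1,1)$. In particular, duplicate strategies cannot be dropped from O'Neill's theorem for games, even at an isolated completely mixed equilibrium.

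Second, deciding payoff-robustness is $\forall\exists\R$-complete (Theorem \ref{complexity}), and all the hard instances have index zero. For three players, verifying perfection or properness is $\exists\R$-complete (Hansen, 2019), so payoff-robustness lies one level higher in the real hierarchy. The complexity of finding an equilibrium of positive index was determined by Kontogiannis et al.\ (2026). We know of no earlier completeness result for payoff-robustness.

The method is to make a polynomial system detect its own perturbations. Its quadratic part vanishes on many lines, and a term of higher order makes the root isolated. A perturbation that has the wrong effect on one of these lines creates a new root along it. We arrange the lines so that this happens for all perturbations other than the intended ones. The encoding in a game is a variant of Datta's. We also borrow the parity argument of Minsky and Papert (1969), and one calculation is a finite analogue of the rigidity of cones over Segre varieties (Schlessinger, 1973). The related problem of removing zeros of vector fields by smooth perturbations was studied by Simon and Titus (1975) and Coffman and Lebl (2019).

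Section \ref{prelim} contains three preliminary lemmas. Section \ref{main} completes the example below and proves Theorems \ref{universal} and \ref{pairs}. Section \ref{ext} treats complexity, and Section \ref{final} lists open problems.

\subsection{A motivating example}\label{motivating}
Fix an odd integer $n\ge101$. Let $\Gamma=(\mathbb Z/n)^2$ be the torus grid, in which every vertex has four neighbors, and let $N=n^2$. We write $j\sim a$ for adjacency. Take one variable $x_a$ for each vertex, and put
\[
E(x)=\sum_{\text{edges }\{a,j\}}x_ax_j .
\]
Consider the following $N$ equations in $N$ unknowns:
\begin{equation}\label{example-system}
x_a^2-x_0^2=0\quad(a\neq0),\qquad\qquad E(x)-2x_0^2+\prod_{a\ne0}x_a=0 .
\end{equation}
The first $N-1$ equations define the lines $\rho\hat x$, where $\hat x\in\{\pm1\}^\Gamma$. On such a line the last polynomial equals $(E(\hat x)-2)\rho^2\pm\rho^{N-1}$. So the root $0$ is isolated, even over $\mathbb C$. The map is even and $N$ is odd, so its local degree is zero.

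Nevertheless, every small perturbation has a root near $0$. On the lines with $E(\hat x)=2$, the sign of the last polynomial is decided by the product. A perturbation overrides this sign close to the origin, but not farther out. To avoid a root it would have to agree with the product on all of these lines, and we shall see that it cannot.

\section{Preliminaries}\label{prelim}

\subsection{Topological preliminaries for finite games}
We use two standard properties of the local degree. An isolated zero of non-zero degree survives uniformly small perturbations. If some of the equations of a system have an invertible Jacobian in equally many variables, then solving them and substituting in the others changes the local degree at most by a sign. We call this \emph{regular elimination}.

Near a completely mixed profile, equilibria are the zeros of the system of payoff indifferences. The index of an isolated one is the local degree of that system, up to a sign that depends only on conventions and on the numbers of strategies (Pahl, 2026, Section 3). The equilibrium is \emph{regular} if the Jacobian is invertible.

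\begin{definition}
Let $\s^*$ be an isolated completely mixed equilibrium of $G$, and let $U$ be a compact neighborhood of $\s^*$ consisting of completely mixed profiles and containing no other equilibrium. The \emph{persistence number} $m(\s^*)$ is the least $m$ such that there are games arbitrarily close to $G$ with exactly $m$ equilibria in $U$, all regular.
\end{definition}

This number does not depend on $U$, and $\s^*$ is payoff-robust if and only if $m(\s^*)>0$.

A \emph{presentation} of a polynomial map $p:(\R^\kappa,0)\to(\R^\kappa,0)$ writes $p(z)$ as a linear function of $z$ and of auxiliary variables $w_1,w_2,\dots$, where each $w_j$ is a product of two linear forms in $z,w_1,\dots,w_{j-1}$. Every such map has a presentation.

\begin{lemma}\label{encode}
Suppose $p$ has an isolated zero at $0$. There is a three-player game $G$ whose uniform profile $\s^*$ is an isolated equilibrium, with the following properties.
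\begin{enumerate}
\item[(a)] The index of $\s^*$ is the local degree of $p$ at $0$.
\item[(b)] For $G'$ near $G$, the equilibria near $\s^*$ correspond bijectively, and regular to regular, to the zeros near $0$ of a smooth map $p_{G'}$. As $G'\to G$, we have $p_{G'}\to p$ in $C^2$ on a fixed ball.
\item[(c)] There are games $G^c$, affine in $c\in\R^\kappa$, with $G^0=G$ and $p_{G^c}=p+c$.
\end{enumerate}
The game can be computed in polynomial time from a rational presentation of $p$.
\end{lemma}

\begin{proof}
Let $\alpha=(z,w)\in\R^J$. The components of $p$ and the equations defining the $w_j$ form $J$ polynomials of degree at most two in $\alpha$. Write them as $F(\alpha,\alpha)$, where $F$ is affine in each argument.

Players $2$ and $3$ have strategies $0,\dots,J$, and player $1$ has strategies $0,\dots,2J$. Measure the probabilities of the non-zero strategies from their uniform values, and call the resulting coordinates $\alpha$, $\alpha'$ and $\beta\in\R^{2J}$, respectively. Strategy $0$ pays zero to each player. The other strategies of player $1$ pay the components of $(F(\alpha,\alpha'),\alpha-\alpha')$. Those of player $2$ pay the first $J$ components of $\beta$, and those of player $3$ pay the last $J$. These payoffs are multiaffine, so they define a finite game.

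The indifference system is $(F,\alpha-\alpha',\beta)$. Regular elimination of $\beta$, $\alpha'$ and $w$ leaves $p$. For nearby games the same elimination, by the implicit function theorem with parameters, gives (b). Adding constants to $\kappa$ payoff functions of player $1$ gives (c). Finally, (a) holds up to a sign, which is corrected if necessary by negating the payoff of one non-zero strategy of player $2$.
\end{proof}

\subsection{Test lines}
Let $Q=(g,h):\R^\kappa\to\R^{\kappa-1}\times\R$ be a homogeneous quadratic map, and let
\[
p=(g,\ h+\omega),
\]
where $\omega$ is a polynomial vanishing to order at least three at $0$. Write $z=(\rho,z')$. A \emph{test point} is a point $u$ with $\rho$-coordinate $1$ such that $Q(u)=0$, the matrix $D_{z'}g(u)$ is invertible, and $\omega$ is not identically zero on $\R u$. It defines a linear functional on $\R^\kappa$ by
\begin{equation}\label{Lambda}
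\Lambda_u(c)=c_\kappa+Dh(u)\delta,\qquad\text{where }\ \delta_\rho=0,\quad Dg(u)\delta=-(c_1,\dots,c_{\kappa-1}).
\end{equation}
Thus $\Lambda_u(c)$ is the first-order change in $h$, along the curve $g=0$, when $c$ is added to $Q$. A linear map $L$ is a \emph{translation} if $Lz=DQ(z)d$ for some vector $d$.

\begin{lemma}\label{rescale}
Fix a finite set of at least two test points. Let smooth maps $p^j$ converge to $p$ in $C^2$ on a ball around $0$, and suppose that every zero of every $p^j$ is regular. Along a subsequence there are $a_j\to0$, $r_j\downarrow0$ and a pair $(L,c)\ne(0,0)$ with the following properties.
\begin{enumerate}
\item[(a)] The maps $r_j^{-2}p^j(a_j+r_jz)$ converge to $Q(z)+Lz+c$ in $C^1$ on compact sets. If $L$ is a translation, then $L=0$.
\item[(b)] Let $u$ be one of the test points, and suppose $\omega$ has the same sign $\chi$ on both sides of $0$ on $\R u$. Say that $u$ \emph{fails} if $\Lambda_u(Lu)\ne0$, or if $L=0$ and $\chi\Lambda_u(c)<0$. For large $j$, the map $p^j$ has at least as many zeros as there are failing test points.
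\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $Dg(u)$ is $\R u$ for each test point $u$. Since there are two test points, the map $d\mapsto DQ(\cdot)d$ is injective. Let $\Pi$ be a linear left inverse. Then $\Pi Dp(a)=a+O(|a|^2)$, so $\Pi Dp^j$ has a zero $a_j\to0$. Replace $p^j$ by $p^j(a_j+\cdot)$, and put
\[
r_j=\max\bigl(\|Dp^j(0)\|,\ |p^j(0)|^{1/2}\bigr).
\]
Then $r_j\to0$, and $r_j>0$ by regularity. Along a subsequence, $Dp^j(0)/r_j\to L$ and $p^j(0)/r_j^2\to c$, with $(L,c)\ne(0,0)$ and $\Pi L=0$. Taylor's formula gives (a).

For (b), write $p^j=(g^j,h^j)$ and $u=(1,u')$. Fix a small $R>0$ and a large $K$. Since $g$ is quadratic and $D^2g^j\to D^2g$ uniformly, for $Kr_j\le|\rho|\le R$ the map
\[
\zeta\mapsto\rho^{-2}g^j(\rho,\rho\zeta)
\]
differs from $g(1,\zeta)$ by $O(1/K)+o(1)$ in $C^1$ near $u'$. It therefore has a unique zero in a fixed small neighborhood of $u'$, and this zero is continuous in $\rho$. We obtain two arcs in $\{g^j=0\}$, one along each half of $\R u$. Arcs of different test points are disjoint.

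At the outer end $\rho=\pm R$, the value of $h^j$ tends to $\omega(\pm Ru)$. At the inner end $\rho=\pm Kr_j$, by (a) and the implicit function theorem, $r_j^{-2}h^j$ tends to
\[
\pm K\Lambda_u(Lu)+O(1),\qquad\text{and to }\ \Lambda_u(c)+O(K^{-2})\ \text{ if }L=0 .
\]
If $u$ fails and $K$ is large, $h^j$ changes sign along one of the two arcs.
\end{proof}

\subsection{Sign vectors on the torus}
Let $\Gamma$ and $E$ be as in subsection \ref{motivating}, for any odd $n\ge101$. Put
\[
\xi_a(x)=\sum_{j\sim a}x_j,\qquad\lambda_a(x)=x_a\xi_a(x).
\]
Changing the sign $x_a$ of a sign vector changes $E$ by $-2\lambda_a$, a multiple of $4$. Hence $E\equiv2\pmod4$ on $\{\pm1\}^\Gamma$.

\begin{lemma}\label{torus}
Let $e=\pm2$, and let $Z$ consist of all but at most $4n$ of the sign vectors with $E(x)=e$.
\begin{enumerate}
\item[(a)] Signs prescribed on at most $n^2/100$ vertices extend in more than $4n$ ways to a sign vector with $E(x)=e$. The set $Z$ spans $\R^\Gamma$.
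\item[(b)] Let $L'$ and $K_a$, $a\in\Gamma$, be linear forms with $K_0=0$ and $L'=\frac12\sum_a\lambda_aK_a$ on $Z$. Then there is $d\in\R^\Gamma$ with
\[
K_a=2d_ax_a-2d_0x_0,\qquad L'=\sum_ad_a\xi_a-2e\,d_0x_0 .
\]
\item[(c)] Let $c'$ and $\theta_a$ be numbers with $\theta_0=0$ and $\bigl(c'-\frac12\sum_a\theta_a\lambda_a\bigr)\prod_{a\ne0}x_a\ge0$ on $Z$. Then $c'=0$ and $\theta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S$ be the prescribed set, and put $+1$ elsewhere. Then $2n^2-8|S|\le E\le2n^2$. If $E-e\equiv4\pmod 8$, change two adjacent signs not in or next to $S$, which lowers $E$ by $12$. A checkerboard on an $(n-1)\times(n-1)$ subgrid contains at least $(n-1)^2/2-5|S|-8$ pairwise non-adjacent vertices that are neither in nor next to $S$ or the changed pair. Changing any of them lowers $E$ by $8$. We need to change at least one and at most $n^2/4+1$ of them, which can be done in more than $4n$ ways.

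Call $a$ \emph{free} if $\xi_a=0$. Take distinct non-adjacent vertices $a,k$, and signs on their neighbors that make both free. Then $x_a$ and $x_k$ can be varied without changing $E$. By what we just proved, the signs extend so that all four resulting points lie in $Z$. We call such a quadruple a \emph{square}. Squares show that $Z$ spans $\R^\Gamma$.

(b) Write $K_j=\sum_kK_{jk}x_k$. On a square, the coefficient of $x_ax_k$ in $\sum_j\lambda_jK_j$ must vanish. Since $\xi_a=\xi_k=0$, this says that
\begin{equation}\label{square}
\sum_{j\sim a}K_{jk}x_j+\sum_{j\sim k}K_{ja}x_j=0
\end{equation}
whenever $a$ and $k$ are free. Note that $a$ and $k$ have at most two common neighbors.

Let $\Gamma_k$ be $\Gamma$ with $k$ and its neighbors removed. If $a\in\Gamma_k$ has neighbors $j,j'\in\Gamma_k$, choose signs in \eqref{square} with $x_j=-x_{j'}$, and then exchange these two signs. This gives $K_{jk}=K_{j'k}$. The graph $\Gamma_k$ is connected and contains an odd cycle, so any two of its vertices are joined by a walk of even length. Hence $K_{jk}$ takes a single value $F_k$ for $j\in\Gamma_k$.

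Put $K'_{jk}=K_{jk}-F_k$. These numbers also satisfy \eqref{square}, where now only common neighbors of $a$ and $k$ contribute. Their signs can be chosen arbitrarily. So $K'_{jk}+K'_{ja}=0$ for any two distinct neighbors $a,k$ of any vertex $j$. As $j$ has more than two neighbors, these coefficients vanish. Therefore $K_j=\sum_kF_kx_k+2d_jx_j$ for some $d_j$, and $K_0=0$ gives the first formula. The second follows on $Z$ from $\sum_a\lambda_a=2e$, and everywhere because $Z$ spans.

(c) Take a square with $a,k\ne0$ at distance at least three. On it, $c'-\frac12\sum_j\theta_j\lambda_j$ is affine in $(x_a,x_k)$, while the product of signs is $\pm x_ax_k$. The four non-negative quantities in the hypothesis therefore sum to zero, and all vanish. The coefficient of $x_a$ gives $\sum_{j\sim a}\theta_jx_j=0$ whenever $a$ is free. So $\theta$ is constant on the neighbors of each $a\neq0$. The argument with even walks shows that $\theta$ is constant on $\Gamma\setminus\{0\}$, and a neighbor $a$ of $0$ shows that the constant is $\theta_0=0$. Then $c'=0$.
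\end{proof}

\section{Index and Robustness}\label{main}

We first settle the motivating example.

\begin{example}\label{revisit}
Let $p$ be the map in \eqref{example-system}, with $\rho=x_0$, $h=E-2x_0^2$ and $\omega=\prod_{a\ne0}x_a$. Lemma \ref{encode} gives a three-player game with an isolated completely mixed equilibrium $\s^*$ of index zero. The sign vectors $x$ with $x_0=1$ and $E(x)=2$ are test points, with $\chi=\prod_{a\neq0}x_a$ and
\[
\Lambda_x(c)=c_\kappa-\tfrac12\sum_{a\ne0}\lambda_a(x)c_a .
\]
If $\s^*$ were not payoff-robust, Lemma \ref{rescale} would give $(L,c)\ne(0,0)$ for which no test point fails. The conditions of Lemma \ref{torus} are invariant under $x\mapsto-x$, so the normalization $x_0=1$ is harmless. Part (b) of that lemma says that $L$ is a translation, hence $L=0$. Part (c) then gives $c=0$, a contradiction. So $\s^*$ is payoff-robust.
\end{example}

We now make this mechanism selective. Let $\Delta=\{t\in\R^k_+:\sum_it_i\le1\}$, where $k\ge0$. The restriction to degree two in the next theorem is harmless, since higher degrees can be removed by introducing variables for products.

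\begin{theorem}\label{universal}
Let $f:\R^k\times\R^\ell\to\R^\ell$ be a polynomial map of degree at most two. There is a three-player game $G$, whose uniform profile $\s^*$ is an isolated equilibrium of index zero, such that:
\begin{enumerate}
\item[(a)] if $f(t,\cdot)$ has no real zero for some $t\in\Delta$, then $\s^*$ is not payoff-robust;
\item[(b)] if $f(t,\cdot)$ has an isolated zero of non-zero degree in $[-1,1]^\ell$ for every $t\in\Delta$, then $\s^*$ is payoff-robust.
\end{enumerate}
If $f$ has rational coefficients, $G$ can be computed from $f$ in polynomial time.
\end{theorem}

\subsection{The construction}
Let $r=k+\ell+2$. After adding a variable $w'$ and an equation $w'=0$ if necessary, we may assume that $r$ is even and $r\ge4$. Call the elements of $I=\{2,\dots,k+2\}$ \emph{inputs}. Define polynomials $f_2,\dots,f_r$ in $y_3,\dots,y_r$ by
\begin{gather*}
f_2=1-\sum_{i=3}^{k+2}y_i,\qquad f_i=y_i\quad(3\le i\le k+2),\\
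(f_{k+3},\dots,f_r)=f(y_3,\dots,y_{k+2};\,y_{k+3},\dots,y_r).
\end{gather*}
Let $\hat f_i$ be the homogenization of $f_i$ to degree two, with homogenizing variable $y_0$. Put $M=4k+8$, divide $\{5,\dots,M\}$ into disjoint pairs, and assign two pairs to each input.

The first group of variables is a matrix $v=(v_{\mu i})$, where $0\le\mu\le M$ and $0\le i\le r$, with $v_{00}=\rho$. We think of it as $v_{\mu i}=\rho\,b_\mu y_i$, with $b_0=y_0=1$. Consider the following quadratic forms, displayed with their values on such matrices:
\begin{align*}
A^{\mu\nu}_{ij}&=v_{\mu i}v_{\nu j}-v_{\mu j}v_{\nu i}, &&0;\\
Y^{\mu\nu}_{ij}&=v_{\mu i}v_{\mu j}-v_{\nu i}v_{\nu j}, &&\rho^2(b_\mu^2-b_\nu^2)y_iy_j;\\
X^i_{\mu\nu}&=v_{\mu0}v_{\nu0}-v_{\mu i}v_{\nu i}, &&\rho^2b_\mu b_\nu(1-y_i^2).
\end{align*}
A \emph{switch} is a form $X^i_{00}-X^i_{\mu\nu}$, where $i\in I$ and $\{\mu,\nu\}$ is one of the two pairs of $i$. It is \emph{off} if $b_\mu=b_\nu$, and \emph{on} otherwise. Let $\HH$ be the list of all the forms $A$, all the forms $Y$, all $X^i_{\mu\nu}$ with $i\notin I$, and all switches. For $i\ge2$ put
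\[
\Phi_i=X^i_{11}+\hat f_i(v_{0\cdot})-\hat f_i(v_{1\cdot}),\qquad\text{with value }\ \rho^2\bigl[b_1^2(1-y_i^2)+(1-b_1^2)f_i(y)\bigr].
\]
Let $\gamma(v)$ be the system consisting of
\[
A^{0\mu}_{0i}\ \ (\mu,i\ge1),\qquad Y^{0\mu}_{00}\ \ (\mu\ge2),\qquad Y^{01}_{01},\qquad X^1_{01},\qquad-\Phi_i\ \ (i\ge2).
\]
It has one equation fewer than $v$ has entries. If $\rho\ne0$, the equations other than the $\Phi_i$ say that $v=\rho\,b\otimes y$, that $b_\mu=\pm1$ for $\mu\ge2$, and that
\[
(1-b_1^2)y_1=b_1(1-y_1^2)=0 .
\]
There are thus two branches. On the \emph{test branch}, $b_1=\pm1$, $y_1=\pm1$ and $\Phi_i=\rho^2(1-y_i^2)$. On the \emph{computing branch}, $b_1=y_1=0$ and $\Phi_i=\rho^2f_i(y)$.

The second group of variables is $x\in\R^\Gamma$, with $x_0$ identified with $\rho$. Take $n$ odd and at least $\max(101,30|\HH|^{1/2})$. Assign to each member of $\HH$ a vertex, called its \emph{port}, so that the ports and the vertex $0$ are at mutual distance at least three. Call all other vertices \emph{ordinary}. Write $H_a$ for the form whose port is $a$, and put $H_a=0$ if $a$ is not a port.

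With $z=(v,x)$, $N=n^2$ and $\e=1/(24(k+1))$, define
\begin{align*}
g&=\bigl(\gamma(v),\ \ (x_a^2-\rho^2-\e H_a(v))_{a\ne0}\bigr),\\
h&=E(x)+2v_{20}v_{30}+4\e\sum_{\text{switches }S}S(v),\\
\omega&=\rho^2\sum_{\text{pairs }\{\mu,\nu\}}(\rho^2-v_{\mu0}v_{\nu0})+\prod_{a\ne0}x_a+|z|^{2N}.
\end{align*}
Let $Q=(g,h)$ and $p=(g,h+\omega)$. The map $p$ is even, it has a presentation of polynomial size, and its number of variables $\kappa=(M+1)(r+1)+N-1$ is odd.

For $t\in\Delta$, let $c(t)\in\R^\kappa$ have entries $1-\sum_it_i,t_1,\dots,t_k$ in the positions of $-\Phi_2,\dots,-\Phi_{k+2}$, and zeros elsewhere. These are the intended perturbations.

\subsection{The intended perturbations}

\begin{lemma}\label{intended}
Let $t\in\Delta$, $\tau\ge0$ and $c=\tau c(t)$.
\begin{enumerate}
\item[(a)] Suppose that $\tau=0$, or that $f(t,\cdot)$ has no real zero. In a ball around $0$ that does not depend on $\tau$, the equation $p(z)+c=0$ implies $z=0$ and $\tau=0$.
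\item[(b)] Suppose that $\tau>0$ and that $f(t,\cdot)$ has an isolated zero of non-zero degree in $[-1,1]^\ell$. Then $Q+c$ has an isolated zero of non-zero degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $c_i$ for the entry of $c$ belonging to the input $i$.

(a) Let $z$ solve the first $\kappa-1$ equations. Suppose first that $\rho=0$. Then $v_{20}=0$, and $x_a=0$ unless $a$ is a port, so $E(x)=0$. Each switch is non-negative, because $\e H_a=x_a^2$. Hence $h+\omega\ge|z|^{2N}$. A zero of $p+c$ must therefore be $z=0$, which forces $\tau=0$.

Now suppose $\rho\ne0$. On the computing branch, $\rho^2f_i(y)=c_i$ for $i\in I$. Adding these equations gives $\rho^2=\tau$, so $\tau>0$ and $(y_3,\dots,y_{k+2})=t$. The remaining equations then give a zero of $f(t,\cdot)$, which is excluded.

So $z$ is on the test branch, where $y_i^2=1$ for $i\notin I$ and $y_i^2=1-c_i/\rho^2$ for $i\in I$. All forms in $\HH$ vanish except the switches, whose values are $(1-b_\mu b_\nu)c_i\in[0,2\rho^2]$. Thus $x_a=\rho\hat x_a\sqrt{1+\e H_a/\rho^2}$ for a sign vector $\hat x$, and $|z|=O(|\rho|)$. Since no two ports are adjacent,
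\[
h=\rho^2\bigl(E(\hat x)+2b_2b_3\bigr)+\sum_{a}\Bigl[4\e H_a+\lambda_a(\hat x)\rho^2\bigl(\sqrt{1+\e H_a/\rho^2}-1\bigr)\Bigr],
\]
where $a$ runs over the ports of the $2(k+1)$ switches. Each bracket lies in $[2\e H_a,6\e H_a]$, so the sum lies in $[0,\rho^2]$. The integer $E(\hat x)+2b_2b_3$ is a multiple of $4$. There are three cases.
\begin{itemize}
\item If this integer is not zero, then $|h|\ge3\rho^2$, while $\omega=O(\rho^4)$.
\item If it is zero and some switch is on, then $h\ge0$ and $\omega\ge2\rho^4-O(\rho^{N-1})$.
\item If it is zero and all switches are off, then $h=0$ and $\omega=\pm\rho^{N-1}+O(\rho^{2N})$.
\end{itemize}
In each case $h+\omega\ne0$ for small $\rho$.

(b) Let $\pi$ be the port of $Y^{01}_{02}$. On the computing branch this form equals $\rho^2y_2$. By Lemma \ref{torus}(a), and a global change of sign, there is a sign vector $\hat x$ with $\hat x_0=1$ and $E(\hat x)=-2$ at which every port except $\pi$ is free and $\pi$ is not.

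On the computing branch take $\rho=\sqrt\tau$, $b_\mu=1$ for $\mu\ge2$, $y_2=0$ and $(y_3,\dots,y_r)=(t,w)$, where $w$ is the given zero of $f(t,\cdot)$. All switches vanish, and $|H_a|\le2\rho^2$ for every $a$. So we can put $x_a=\rho\hat x_a\sqrt{1+\e H_a/\rho^2}$, and these numbers are non-zero.

Near this point, regular elimination removes the $v_{\mu i}$ with $\mu,i\ge1$, then $b$ and $y_1$, then $\rho,y_3,\dots,y_{k+2}$, and then the $x_a$. The remaining system, in the unknowns $w$ and $y_2$, is
\[
-\tau f(t,w)=0,\qquad\lambda_\pi(\hat x)\,\tau\bigl(\sqrt{1+\e y_2}-1\bigr)=0 .
\]
It has an isolated zero of non-zero degree.
\end{proof}

\subsection{All other perturbations}
We use as test points the vectors $u=(b\otimes y,x)$ in which $b$, $y$ and $x$ are sign vectors with $b_0=y_0=x_0=1$ and
\[
E(x)=-2b_2b_3 .
\]
At these points $Q(u)=0$. The matrix $D_{z'}g(u)$ is invertible, since one can solve regularly for the $v_{\mu i}$ with $\mu,i\ge1$, then for $b$ and $y_1$, then for the other $y_i$, and then for the $x_a$. The sign of $\omega$ along $\R u$ near $0$ is
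\[
\chi(u)=+1\ \text{ if some switch is on},\qquad\chi(u)=\prod_{a\ne0}x_a\ \text{ otherwise}.
\]

Regard $v=b\otimes y$ as a function on the set of sign vectors $(b,y)$. Products of the coordinates $b_\mu$ and $y_i$ with non-zero indices form the Fourier basis of the functions on this set. Let $V$ be the span of the functions $b_\mu y_i$, and let $O$ be the set of $(b,y)$ at which all switches are off.

\begin{lemma}\label{segre}
Let $\delta=(\delta_{\mu i})$ be a matrix-valued function of $(b,y)$ with $\delta_{00}=0$.
\begin{enumerate}
\item[(a)] Suppose $DH(v)\delta\in V$ for every $H$ in $\HH$ or in $\gamma$. Then $\delta=d_{00}v-d$ for a constant matrix $d$.
\item[(b)] If all these functions $DH(v)\delta$ are constant, then $\delta=0$.
\item[(c)] Suppose $DH(v)\delta$ is constant on $O$ for every $H\in\HH$. Then on $O$ we have $\delta_{\mu i}=v_{\mu i}\eta_i$, for functions $\eta_i$ that vanish when $i\notin I$.
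\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta_{\mu i}=\delta_{\mu i}/v_{\mu i}$. Each form $A$, $Y$ or $X$ is a binomial $H=v_1v_2-v_3v_4$ whose two terms equal the same basis function $\psi$. For such a binomial,
\begin{equation}\label{binomial}
DH(v)\delta=\psi\,(\eta_1+\eta_2-\eta_3-\eta_4).
\end{equation}

(a) The hypothesis extends to the linear span of $\HH$ and $\gamma$. For $i\ge2$, the forms $\Phi_i$ and $X^i_{00}$ differ by a combination of forms $Y$. So the span contains every $X^i_{00}$, and hence every $\rho^2-v_{\mu i}^2$. By \eqref{binomial}, $\eta_{\mu i}\in V$. For each $i$, the span also contains $X^i_{\mu\nu}$ for two disjoint pairs $\{\mu,\nu\}$.

Fix $(\alpha,l)$, and let $\varphi(\mu,i)$ be the coefficient of $b_\alpha y_l$ in $\eta_{\mu i}$. If a binomial in the span has $\psi\,b_\alpha y_l\notin V$, then \eqref{binomial} gives $\varphi_1+\varphi_2=\varphi_3+\varphi_4$. We use this three times.

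First take $Y^{\mu\nu}_{ij}$ with $i,j,l$ distinct. The numbers $\varphi(\mu,i)-\varphi(\nu,i)$, for $i\ne l$, have pairwise sums zero. There are at least three of them, so they vanish. Thus $\varphi(\mu,i)$ does not depend on $\mu$ when $i\ne l$.

Next take $A^{\mu\nu}_{lj}$ with $\mu,\nu,\alpha$ distinct and $j\neq l$. It shows that $\varphi(\mu,l)$ is the same for all $\mu\ne\alpha$. Hence $\varphi(\mu,i)=\varphi(i)$ for all $(\mu,i)\ne(\alpha,l)$.

Finally take $X^i_{\mu\nu}$ with $\mu,\nu,\alpha$ distinct. It gives $\varphi(i)=\varphi(0)$. So $\varphi$ is constant away from $(\alpha,l)$.

It follows that $\eta_{\mu i}=F-d_{\mu i}b_\mu y_i$ for a single function $F\in V$ and constants $d_{\mu i}$. Since $\eta_{00}=0$, we have $F=d_{00}$.

(b) By (a), $DH(v)d$ is constant for every $H$ in the span. The forms $\rho^2-v_{\mu i}^2$ give $d_{\mu i}=0$ for $(\mu,i)\ne(0,0)$. Then $A^{01}_{01}$ gives $d_{00}=0$.

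(c) Fix $\mu$, and put $D_i=\eta_{\mu i}-\eta_{0i}$. By \eqref{binomial} for $Y^{\mu0}_{ij}$, each $y_iy_j(D_i+D_j)$ is constant on $O$. The case $i=j$ shows that $D_i$ is constant. The case $i\ne j$ then gives $D_i+D_j=0$, so all $D_i$ vanish. Put $\eta_i=\eta_{0i}$, so that $\eta_0=0$. For $i\notin I$, the forms $X^i_{00}$ and $X^i_{01}$ show that both $\eta_i$ and $b_1\eta_i$ are constant on $O$. Hence $\eta_i=0$.
\end{proof}

\begin{proposition}\label{tests}
Let $\mathcal B$ be a set of at most $2n$ sign vectors on $\Gamma$, and let $u$ range over the test points with $x\notin\mathcal B$.
\begin{enumerate}
\item[(a)] If $\Lambda_u(Lu)=0$ for all $u$, then $L$ is a translation.
\item[(b)] If $\chi(u)\Lambda_u(c)\ge0$ for all $u$, then $c=\tau c(t)$ for some $\tau\ge0$ and $t\in\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\delta v,\delta x)$ be the vector $\delta$ of \eqref{Lambda} for a given $c$. Then $D\gamma(v)\delta v=-c_\gamma$, where $c_\gamma$ is the part of $c$ belonging to $\gamma$. Put $\theta_0=0$ and
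\[
\theta_a=c_a-\e DH_a(v)\delta v\quad(a\neq0),\qquad c'=c_\kappa+D\Bigl(2v_{20}v_{30}+4\e\sum_SS\Bigr)(v)\,\delta v .
\]
The equations for $x$ give $\delta x_a=-x_a\theta_a/2$. Therefore
\begin{equation}\label{formula}
\Lambda_u(c)=c'-\tfrac12\sum_a\lambda_a(x)\theta_a .
\end{equation}
For each fixed $(b,y)$ we can apply Lemma \ref{torus}, with $e=-2b_2b_3$, to the admissible vectors $x$ and their negatives.

\smallskip
(a) Take $c=Lu$, and regard $v$ as $x_0\,b\otimes y$. For fixed $(b,y)$, the vector $Lu$ is then linear in $x$. Its coefficient of $x_a$ is constant in $(b,y)$ if $a\ne0$, and has entries in $V$ if $a=0$. Accordingly $\delta v=\sum_ax_a\delta^a$, where $\delta^a$ is a function of $(b,y)$. The entries of $D\gamma(v)\delta^a$ are constant if $a\ne0$, and lie in $V$ if $a=0$.

The quantities $\theta_a$ and $c'$ are also linear forms in $x$. By \eqref{formula} and Lemma \ref{torus}(b),
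\begin{equation}\label{coefficients}
\theta_a=2d_ax_a-2d_0x_0,\qquad c'=\sum_ad_a\xi_a+4b_2b_3\,d_0x_0,
\end{equation}
where $d$ may for the moment depend on $(b,y)$. We compare coefficients in \eqref{coefficients} in four steps.

\emph{Step 1.} Let $j$ be ordinary. For each port $a$, the coefficient of $x_j$ in $\theta_a$ is zero, so $DH_a(v)\delta^j$ is constant. By Lemma \ref{segre}(b), $\delta^j=0$.

\emph{Step 2.} If $a$ is ordinary, $2d_a$ is an entry of $L$, so it is constant. If $a$ is a port or $0$, choose a neighbor $j$. Then $j$ and its other three neighbors are ordinary. By Step 1, the coefficient of $x_j$ in $c'$ is an entry of $L$. It equals $\sum_{a'\sim j}d_{a'}$, so $d_a$ is constant as well.

\emph{Step 3.} Since $d$ is constant, the argument of Step 1 now gives $\delta^j=0$ for every port $j$. The coefficient of $x_0$ in $\theta_a$ shows that $DH_a(v)\delta^0\in V$. By Lemma \ref{segre}(a), $\delta^0=d'_{00}v-d'$ for a constant matrix $d'$.

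\emph{Step 4.} Modulo $V$, the coefficient of $x_0$ in $c'$ equals $D(2v_{20}v_{30})(v)\delta^0$, which is $4d'_{00}b_2b_3$ modulo $V$. By \eqref{coefficients} it also equals $4d_0b_2b_3$ modulo $V$. Since $b_2b_3\notin V$, we get $d'_{00}=d_0$.

Thus $d'$ and $d$ combine into one vector $\bar d\in\R^\kappa$, and $(\delta v,\delta x)=d_0u-\bar d$ at every test point under consideration. Because $\Lambda_u(Lu)=0$ and $DQ(u)u=0$,
\[
Lu=-DQ(u)(\delta v,\delta x)=DQ(u)\bar d .
\]
These test points span $\R^\kappa$: squares give the directions $x_a$ with $a\neq0$, and the matrices $b\otimes y$ give the rest. So $L$ is a translation.

\smallskip
(b) Now $c$ is constant, so $\delta v$, $\theta_a$ and $c'$ depend only on $(b,y)$. For $(b,y)\in O$, formula \eqref{formula} and Lemma \ref{torus}(c) give $\theta=0$ and $c'=0$. Hence $DH(v)\delta v$ is constant on $O$ for each $H\in\HH$, and Lemma \ref{segre}(c) applies. Inserting its conclusion in $c_\gamma=-D\gamma(v)\delta v$ and using \eqref{binomial}, we find that $c_\gamma$ vanishes outside the input positions.

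Call the input entries $c_i$, and put $c_i=0$ for $i\notin I$. At every $(b,y)$, the solution of $D\gamma(v)\delta v=-c_\gamma$ is then $\delta v_{\mu i}=-\frac12c_iv_{\mu i}$. Consequently $DH(v)\delta v=(1-b_\mu b_\nu)c_i$ if $H$ is the switch of the input $i$ and the pair $\{\mu,\nu\}$. It is zero for the other members of $\HH$ and for $v_{20}v_{30}$. The identities $\theta=0$ and $c'=0$ on $O$ now give $c_a=0$ for all $a\neq0$, and $c_\kappa=0$.

Finally, take a test point at which exactly one switch is on, with input $i$ and port $a$. There $\chi=1$ and $\Lambda_u(c)=\e(8+\lambda_a)c_i$. Since $|\lambda_a|\le4$, we get $c_i\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
By Lemma \ref{intended}(a) with $\tau=0$, the zero of $p$ is isolated. Its degree is zero, because $p$ is even and $\kappa$ is odd. Let $G$ and $\s^*$ be given by Lemma \ref{encode}.

If $f(t,\cdot)$ has no real zero, then by Lemma \ref{intended}(a) the games $G^{\tau c(t)}$ have no equilibrium in a fixed neighborhood of $\s^*$ for small $\tau>0$. This proves (a).

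Suppose that $\s^*$ is not payoff-robust. Then there are maps $p^j\to p$ in $C^2$ with no zeros in a fixed ball. In Lemma \ref{rescale}, no test point fails. Proposition \ref{tests}(a) shows that $L$ is a translation, so $L=0$ and $c\neq0$. Proposition \ref{tests}(b) gives $c=\tau c(t)$ with $\tau>0$. Under the hypothesis of (b), the map $Q+c$ has an isolated zero of non-zero degree, by Lemma \ref{intended}(b). The rescaled maps $p^j$ converge to $Q+c$, so they have zeros for large $j$. This contradiction proves (b).
\end{proof}

\subsection{The number of surviving equilibria}

\begin{theorem}\label{pairs}
Let $q$ and $m$ be integers. There is a three-player game with an isolated completely mixed equilibrium of index $q$ and persistence number $m$ if and only if $m\ge|q|$ and $m\equiv q\pmod2$.
\end{theorem}

\begin{proof}
The conditions are necessary, because regular equilibria have index $\pm1$ and the index is additive and locally constant.

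For sufficiency, carry out the construction with $k=0$, $f(w)=w^2+1$ and $n\ge m$. The only input is $2$, and there is a single vector $c(t)$, which we call $c_*$. Choose distinct test points $u_1,\dots,u_m$ at which all $b_\mu$ and $y_i$ equal $1$, and choose signs $s_1,\dots,s_m$. Put
\[
T_l=|z-\rho u_l|^2-s_l\rho^3,\qquad\tilde\omega=\omega\prod_{l=1}^mT_l,\qquad\tilde p=(g,h+\tilde\omega).
\]

\emph{The zeros of $\tilde p+\tau c_*$.} We repeat the proof of Lemma \ref{intended}(a). If $\rho=0$ and $z\ne0$, then all $T_l$ are positive. On the test branch, $T_l\ge\rho^2-|\rho|^3>0$, except on the curve where the signs of $x/\rho$, $b$ and $y$ are those of $u_l$. So the only new zeros lie on these $m$ curves. On the $l$th curve, $h=0$, $\omega\ne0$, and
\[
T_l=\rho^2\bigl((M+1)(1-y_2)^2-s_l\rho\bigr),\qquad y_2=\sqrt{1-\tau/\rho^2}.
\]
For $\tau=0$ this does not vanish, so the zero of $\tilde p$ is isolated. Let $\tau>0$ be small. The second factor is positive if $s_l\rho<0$. If $s_l\rho>0$, it has negative derivative in $|\rho|$ and exactly one zero, which tends to the origin with $\tau$. Therefore $\tilde p+\tau c_*$ has exactly $m$ zeros near $0$, all regular.

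Replacing $s_l$ by $-s_l$ replaces the $l$th zero by its negative. Since $Q$ and $\omega$ are even and $\kappa$ is odd, this reverses the sign of its Jacobian determinant. The other zeros and their signs are unchanged. We can therefore choose the $s_l$ so that $\tilde p$ has degree $q$. Lemma \ref{encode} gives an equilibrium with $\ind\s^*=q$ and $m(\s^*)\le m$.

\emph{The lower bound.} Suppose that maps $p^j\to\tilde p$ have only regular zeros, and fewer than $m$ of them. Apply Lemma \ref{rescale}. At test points whose $x$-part differs from those of $u_1,\dots,u_m$, the sign of $\tilde\omega$ is still $\chi$, and fewer than $m$ such points fail. Let $\mathcal B$ consist of the $x$-parts of these failing points and of the $u_l$. Then $|\mathcal B|\le2n$, and Proposition \ref{tests} gives $L=0$ and $c=\tau c_*$ with $\tau>0$.

For each $l$, the solutions of the first $\kappa-1$ equations of $Q+c=0$ include an arc on which $x/\rho$, $b$ and the $y_i$ with $i\ne2$ agree with $u_l$, while
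\[
-1<y_2<1,\qquad\rho=s_l\sqrt{\tau/(1-y_2^2)} .
\]
Along it, $Dg$ has full rank. Its ends are asymptotic to the half-lines $s_l\rho>0$ through $u_l$ and through the test point $u_l'$ obtained by changing $y_2$ to $-1$. On the first half-line $\tilde\omega$ has sign $-\chi(u_l)$, and on the second it has sign $\chi(u_l)$.

By Lemma \ref{rescale}(a), the compact part $|\rho|\le K$ of this arc persists for the rescaled maps. It joins the two arcs along these half-lines constructed in the proof of that lemma. We obtain a connected curve in $\{g^j=0\}$ at whose ends $h^j$ has opposite signs. The $m$ curves are disjoint, since they have different sign patterns $x/\rho$. So $p^j$ has at least $m$ zeros, a contradiction.
\end{proof}

\section{Extensions: deciding payoff-robustness}\label{ext}

The class $\forall\exists\R$ consists of the problems that reduce in polynomial time to deciding sentences $\forall t\,\exists x\,\phi(t,x)$ over the reals, with $\phi$ quantifier-free. We use two known results.

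\begin{enumerate}
\item[(F1)] Deciding sentences $\forall t\in[0,1]^k\ \exists x\in[0,1]^\ell\ \phi(t,x)$, where $\phi$ is built from weak polynomial inequalities by conjunction and disjunction, is $\forall\exists\R$-complete. This is the second-level bounded-closed case in the corrected version of Schaefer and \v Stefankovi\v c (2024), which builds on Jungeblut, Kleist and Miltzow (2024).
\item[(F2)] There is a polynomial $\wp$ with the following property. If a formula of length $s$ has one free variable and at most three quantifier blocks, then its truth value is constant on $(0,2^{-2^{\wp(s)}}]$. This follows from the degree and bit-size bounds for quantifier elimination (Basu, Pollack and Roy, 2006, Theorem 14.16) and Cauchy's bound on roots.
\end{enumerate}
A number $2^{-2^s}$ is defined by $s$ equations that square repeatedly, starting from $1/2$.

\begin{theorem}\label{complexity}
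Deciding whether a given rational equilibrium of a finite normal-form game with rational payoffs is payoff-robust is $\forall\exists\R$-complete. The problem remains $\forall\exists\R$-hard for three-player games in which the equilibrium is the uniform profile, is isolated, and has index zero.
\end{theorem}

\begin{proof}
\emph{Membership.} Let $\Psi(\epsilon,\delta)$ be the $\forall\exists$ formula saying that every game within $\delta$ of $G$ has an equilibrium within $\epsilon$ of $\s^*$. Payoff-robustness means that for every $\epsilon>0$ there is $\delta>0$ with $\Psi(\epsilon,\delta)$. By monotonicity and (F2), it suffices to check one value $\epsilon_0=2^{-2^s}$, with $s$ polynomial in the input. Apply (F2) again to $\Psi(\epsilon_0,\delta)$, with $\epsilon_0$ defined by repeated squaring. It then suffices to check one value $\delta_0=2^{-2^{s'}}$, with $s'$ polynomial. Finally, $\Psi(\epsilon_0,\delta_0)$ is a $\forall\exists$ sentence of polynomial length.

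\emph{Hardness.} Start from a sentence as in (F1). Write the inequalities in the form $\ge0$, replace conjunctions and disjunctions by minima and maxima, and introduce a variable for each intermediate value. A condition $a\ge0$ becomes $a=a'^2$. A condition $a=\max(a_1,a_2)$ becomes $(a-a_1)(a-a_2)=0$, $a\ge a_1$, $a\ge a_2$, and minima are treated likewise. The constraints $x_i\in[0,1]$ are included in the same way. Add the squares of the resulting quadratic equations, and let $x$ now denote all the unknowns. We obtain a polynomial $P(t,x)\ge0$ of degree at most four and an integer $B$ of polynomial bit length such that:
\begin{itemize}
\item the sentence is true if and only if $P(t,\cdot)$ has a real zero for every $t\in[0,1]^k$;
\item all these zeros satisfy $\sum_ix_i^6<B$.
\end{itemize}
Put
\[
W_t(x)=P(t,x)+\eta\Bigl(\sum_ix_i^6-B\Bigr).
\]
If the sentence is false, then for all small $\eta>0$ there is $t\in[0,1]^k$ with $W_t>0$ everywhere. By (F2), this holds for $\eta=2^{-2^s}$ with a polynomially bounded $s$. Fix this $\eta$, and consider the square system
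\begin{equation}\label{gradient}
\nabla W_t(x)=0,\qquad W_t(x)+x'^2=0
\end{equation}
in the unknowns $(x,x')$. If the sentence is false, it has no real solution for some $t$.

Suppose the sentence is true. For each $t$, the function $W_t$ attains a negative minimum at some $x^*$. The leading forms $6\eta x_i^5$ of the gradient have no common non-zero complex root, so there are finitely many critical points. Thus $x^*$ is an isolated minimum and an isolated critical point, and the gradient has local degree $1$ there (Amann, 1982). By regular elimination of $x'=\sqrt{-W_t(x^*)}>0$, the system \eqref{gradient} has an isolated zero of non-zero degree. This zero satisfies $\sum_i(x_i^*)^6<B$ and $x'^2\le B$.

It remains to put the system in the form required by Theorem \ref{universal}. The map $a\mapsto4a(1-a)$ preserves $[0,1]$, and its $k$th iterate maps $[0,1/k]$ onto $[0,1]$. Applying this iterate to each coordinate maps $\Delta$ onto $[0,1]^k$, so we may take the parameter in $\Delta$. Introduce variables for these iterates, for the squarings that define $\eta$, and for the products in \eqref{gradient}. This gives a square quadratic system of polynomial size, which reduces to \eqref{gradient} by regular elimination. At the zeros found above, all variables are bounded by an integer of polynomial bit length, so after rescaling they lie in $[-1,1]$. Theorem \ref{universal} now produces, in polynomial time, a game whose equilibrium $\s^*$ is payoff-robust if and only if the sentence is true.
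\end{proof}

\begin{remark}
The class $\forall\exists\R$ contains $\Pi_2^p$. Unless the polynomial hierarchy collapses, neither payoff-robustness nor its failure has short, efficiently checkable certificates in general, even when the index is known to be zero.
\end{remark}

\section{Final Remarks}\label{final}

Three players is the smallest possible number in these results. With two players the indifference system is affine, so an isolated completely mixed equilibrium is regular.

Our games have many strategies and large corank, and we have not tried to reduce either. Payoff-robustness is equivalent to non-zero index in corank at most one (Pahl, 2026), and Example \ref{revisit} shows that the equivalence fails in corank $101^2$. We do not determine the least corank at which it fails. In that example the local algebra is finite-dimensional, so the formula of Eisenbud and Levine (1977) applies and returns zero. We make no such claim for the equilibria of Theorems \ref{universal} and \ref{pairs}, which are only shown to be isolated over the reals.

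Finally, the number of strategies in Theorem \ref{pairs} grows with $m$. It would be interesting to know how large the difference $m(\s^*)-|\ind\s^*|$ can be in games of a given size.

\end{document}
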